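\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Euler Characteristics of Weierstrass Curves\\ from Their Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cx}{\mathbb{C}}
\newcommand{\half}{\mathbb{H}}
\newcommand{\ratls}{\mathbb{Q}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\moduli}{\mathcal{M}_2}
\newcommand{\triples}{\mathcal{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GLplus}{\mathrm{GL}_2^+\reals}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Area}{Area}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

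\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
  We give a short proof of Bainbridge's formula
  \[
    \chi(W_D)=-\frac92\,\chi(X_D),
  \]
  which relates the Weierstrass curve $W_D$ to the Hilbert modular surface $X_D$ for every nonsquare
  discriminant $D$.

  The cube of the discriminant of a quintic polynomial defines a modular form of weight $40$ on each component
  of $W_D$.  This form vanishes only at the cusps, to orders which can be read from the cylinders of a flat
  surface.  Counting its zeros expresses $\chi(W_D)$ as a divisor sum, and the same sum is classically known
  to compute $\chi(X_D)$.  No compactification of $X_D$, intersection theory, or theta function is used.

  The same count gives the Euler characteristics of the connected components of $W_D$, and it also applies
  when $D$ is a square.
\end{abstract}

\section{Introduction}
\label{sec:intro}

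Let $\Omega\moduli(2)$ be the space of pairs $(X,\omega)$, where $X$ is a compact Riemann surface of genus two
and $\omega$ is a holomorphic one-form on $X$ with a double zero.  For an integer $D\geq5$ congruent to $0$ or
$1$ modulo $4$, write $\ord_D$ for the quadratic order of discriminant $D$.  Define
$\Omega W_D\subset\Omega\moduli(2)$ by two conditions:
\begin{itemize}
\item $\Jac(X)$ carries a self-adjoint action of $\ord_D$ which extends to no larger order, and
\item $\omega$ is an eigenform for this action.
\end{itemize}
The \emph{Weierstrass curve} is the quotient $W_D=\Omega W_D/\cx^*$.  It is a finite union of Teichm\"uller
curves, and it lies on the \emph{Hilbert modular surface}
\[
  X_D=\half\times\half/\SL(\ord_D\oplus\ord_D^\vee),
\]
where $\ord_D^\vee=\ord_D/\sqrt D$.  Throughout, $\chi$ denotes the orbifold Euler characteristic, with all
groups taken to act effectively.

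\paragraph{Euler characteristics.}

Our purpose is to give a short proof of the main theorem of \cite{bainbridge}.

\begin{theorem}[Bainbridge]
  \label{thm:main}
  For every nonsquare discriminant $D$,
  \[
    \chi(W_D)=-\frac92\,\chi(X_D).
  \]
\end{theorem}

The model for the argument is the calculation of $\chi(\half/\SL_2\zed)=-1/6$ from the discriminant of a cubic,
a form of weight $12$ with a single simple zero, located at the cusp.  We replace the cubic by a quintic.

A cusp $p$ of a Teichm\"uller curve corresponds to a decomposition of a flat surface into parallel cylinders.
Going once around $p$ twists these cylinders, and we write $n(p)$ for the total number of Dehn twists which
result (see \S\ref{subsec:curves} for the precise definition).

\begin{theorem}
  \label{thm:cusps}
  If $V$ is a Teichm\"uller curve generated by a form in $\Omega\moduli(2)$, then
  \[
    \chi(V)=-\frac{3}{20}\sum_p n(p),
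  \]
  where $p$ runs over the cusps of $V$.
\end{theorem}

\paragraph{Connected components and square discriminants.}

When $D\equiv1\pmod 8$ and $D>9$, the curve $W_D$ has two components, $W_D^0$ and $W_D^1$.  Since
Theorem~\ref{thm:cusps} applies to one component at a time, it also yields the other formulas for the Euler
characteristics of these curves in \cite{bainbridge}.

\begin{theorem}[Bainbridge]
  \label{thm:components}
  For every nonsquare $D\equiv1\pmod8$, we have $\chi(W_D^0)=\chi(W_D^1)$.
\end{theorem}

\begin{theorem}[\cite{ems,lelievreroyer,bainbridge}]
  \label{thm:square}
  Let $N(d)=d^2\sum_{r|d}\mu(r)/r^2$, where $\mu$ is the M\"obius function.  For $d\geq3$,
  \[
    \chi(W_{d^2})=-\frac{d-2}{16}\,N(d),
  \]
  and for odd $d\geq5$,
  \[
    \chi(W^0_{d^2})=-\frac{d-1}{32}\,N(d),\qquad \chi(W^1_{d^2})=-\frac{d-3}{32}\,N(d).
  \]
\end{theorem}

\paragraph{Outline of proof of Theorem~\ref{thm:main}.}

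The proof occupies \S\S\ref{sec:cusps}--\ref{sec:euler} and has three steps.
\begin{enumerate}
\item Each $(X,\omega)\in\Omega\moduli(2)$ can be written as $(y^2=f(x),\,dx/y)$ with $f$ a monic quintic.
  The cube of the discriminant of $f$ depends only on $(X,\omega)$.  On a Teichm\"uller curve $V$ it is a
  modular form of weight $40$, so it has $-20\chi(V)$ zeros, and all of them are at the cusps.
\item As we approach a cusp $p$, one pair of roots of $f$ collides for each cylinder, at a rate given by the
  modulus of that cylinder.  It follows that the form vanishes to order $3n(p)$, which is
  Theorem~\ref{thm:cusps}.
\item McMullen listed the cusps of $W_D$.  For a fundamental discriminant $D$, summing over his list gives
  \[
    \sum_p n(p)=\sum_{\substack{e\equiv D\,(2)\\ e^2<D}}\sigma_1\left(\frac{D-e^2}{4}\right),
  \]
  and by formulas of Siegel the right side is $30\chi(X_D)$.  Thus the constant in Theorem~\ref{thm:main} is
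  $-\frac{3}{20}\cdot30$.  For other $D$, we sum over the orders containing $\ord_D$ and use induction.
\end{enumerate}

Apart from textbook material, we quote two things.  The first is McMullen's description of $W_D$ and its cusps
(Theorem~\ref{thm:mcmullen}).  The second is the work of Siegel and Cohen on $\zeta_K(-1)$
(Theorem~\ref{thm:siegel}), which does not involve $W_D$.  Both predate \cite{bainbridge} and are used there as
well.  No result of \cite{bainbridge} is used here.

\paragraph{Notes and references.}

Bainbridge proved Theorem~\ref{thm:main} by constructing a compactification of $X_D$ from stable forms,
finding the class of the closure of $W_D$, and pairing this class with the Chern form of a singular metric.
M\"oller and Zagier \cite{mz} later showed that $W_D$ is cut out by a product of theta derivatives, a Hilbert
modular form of weight $(3,9)$.  This gives a shorter route to the class of $W_D$, after which the Euler
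characteristic is again an intersection number on a compactified surface.  M\"oller \cite{moeller} treated the
Prym curves in this way.  These methods give information about the position of $W_D$ in $X_D$ which ours does
not.

Theorem~\ref{thm:cusps} is not new as a statement.  It follows from the results on sums of Lyapunov exponents
of Eskin, Kontsevich, and Zorich \cite{ekz}, or of Chen and M\"oller \cite{chenmoeller}.  Lee \cite[\S4]{lee}
derives its analogue in higher genus from the Harder--Narasimhan filtration of the Hodge bundle and a relation
between divisor classes on the moduli space of hyperelliptic curves.  The use of the discriminant to obtain
such relations is classical; see \cite{cornalbaharris}.  What we add is a direct proof of
Theorem~\ref{thm:cusps} by one-variable function theory, and the deduction of
Theorems~\ref{thm:main}--\ref{thm:square} from it.  We have not found this deduction in the literature.

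Two devices in our bookkeeping are borrowed from \cite{bainbridge}.  Summing over orders is used there to
compute the Euler characteristic of the locus of products of elliptic curves, and an involution on prototypes
is used there to compare the cusps of $W_D^0$ and $W_D^1$.  The formula of Lemma~\ref{lem:index} also appears
in that paper.  The first formula of Theorem~\ref{thm:square} is due to Eskin, Masur, and Schmoll \cite{ems}.
The other two were found by Hubert and Leli\`evre \cite{hubertlelievre} for prime $d$, and proved in general
in \cite{lelievreroyer} and \cite{bainbridge}.

\section{Cusps of Teichm\"uller curves}
\label{sec:cusps}

This section fixes notation.  In \S\ref{subsec:curves} we define the twist number of a cusp, and in
\S\ref{subsec:prototypes} we recall the cusps of $W_D$ and compute their twist numbers.

\subsection{Twist numbers}
\label{subsec:curves}

\paragraph{Teichm\"uller curves.}

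The group $\GLplus$ acts on $\Omega\moduli(2)$ by composition with the flat charts $\int\omega$.
Multiplication by $s\in\cx^*$, regarded as an element of $\GLplus$, sends $(X,\omega)$ to $(X,s\omega)$.  Let
$\SL(X,\omega)$ be the stabilizer of $(X,\omega)$ in $\SL_2\reals$, that is, the group of derivatives of
orientation-preserving affine automorphisms.  It contains $-I$, the derivative of the hyperelliptic involution
$J$.

For $z\in\half$, let $A_z$ be the real-linear map of $\cx$ with $A_z(1)=1$ and $A_z(i)=z$, and put
\[
  (X_z,\omega_z)=A_z\cdot(X,\omega).
\]
For $g=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\in\GLplus$, evaluating on
$1$ and $i$ shows that
\begin{equation}
  \label{eq:cocycle}
  A_z\,g=(\gamma z+\alpha)\,A_{g^*z},\qquad\text{where}\quad g^*z=\frac{\delta z+\beta}{\gamma z+\alpha}.
\end{equation}
The orbit of $(X,\omega)$ modulo $\cx^*$ is therefore $V=\half/\Gamma$, where
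$\Gamma=\{g^*:g\in\SL(X,\omega)\}$.  When $\Gamma$ is a lattice, $V$ is the \emph{Teichm\"uller curve}
generated by $(X,\omega)$.

\paragraph{Cylinders.}

Given a cusp $p$ of $V$, we may move $(X,\omega)$ within its orbit so that $p$ is at $z=\infty$.  The
stabilizer of $\infty$ in $\Gamma$ is then generated by $z\mapsto z+t$, where the \emph{width} $t$ is the
least positive number with $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)\in\SL(X,\omega)$.  By
\cite{veech}, the surface $(X,\omega)$ is \emph{horizontally periodic}.  This means that the union of the
horizontal saddle connections, called the \emph{spine}, has as its complement a finite union of open horizontal
cylinders $C_1,\dots,C_k$.  The \emph{modulus} $m_j$ of $C_j$ is its height divided by its circumference.

\begin{definition}
  The \emph{twist number} of $p$ is $n(p)=t\,(m_1+\dots+m_k)$.
\end{definition}

An upper-triangular matrix scales $t$ and the $m_j$ by inverse factors, so $n(p)$ depends only on $p$.

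\subsection{Prototypes}
\label{subsec:prototypes}

A \emph{prototype} of discriminant $D$ is a quadruple of integers $(a,b,c,e)$ such that
\begin{equation}
  \label{eq:prototype}
  D=e^2+4bc,\qquad b,c>0,\qquad c+e<b,\qquad 0\leq a<\gcd(b,c),
\end{equation}
and $\gcd(a,b,c,e)=1$.  These conditions imply that $\lambda=(e+\sqrt D)/2$ satisfies $0<\lambda<b$.  Slit the
two tori
\[
  \cx/(\lambda\zed+i\lambda\zed)\qquad\text{and}\qquad\cx/(b\zed+(a+ic)\zed)
\]
along the segment $[0,\lambda]$ and glue them crosswise.  The result is the \emph{prototypical form}.  It has
two horizontal cylinders: a narrow one of circumference $\lambda$ and modulus $1$, and a wide one of
circumference $b$ and modulus $c/b$.

\begin{theorem}[{\cite{mcmullenbild}, \cite[\S\S3--4]{mcmullenspin}}]
  \label{thm:mcmullen}
  The curve $W_D$ is a finite union of Teichm\"uller curves.  The prototypical forms of discriminant $D$ lie
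  in $\Omega W_D$, and their horizontal directions represent each two-cylinder cusp of $W_D$ exactly once.
  All other cusps have one cylinder, and they occur only when $D$ is a square.
\end{theorem}

\begin{lemma}
  \label{lem:twist}
  The cusp with prototype $(a,b,c,e)$ has twist number $(b+c)/\gcd(b,c)$.
\end{lemma}

\begin{proof}
  The spine consists of three saddle connections: the top of the narrow cylinder, its bottom, and one more.
  An affine automorphism with derivative $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ preserves
  horizontal lengths, so it maps the narrow cylinder to itself.  It therefore preserves each of the three
  saddle connections and fixes the spine pointwise.  A cylinder of modulus $m$ admits a shear with this
  derivative fixing both ends pointwise if and only if $tm\in\zed$.  Hence the width is the least $t>0$ for
  which $t$ and $tc/b$ are integers.  This is $t=b/\gcd(b,c)$, and the twist number is $t(1+c/b)$.
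\end{proof}

\section{The discriminant}
\label{sec:discriminant}

In this section, we construct a modular form on each Teichm\"uller curve, find its order at the cusps, and
deduce Theorem~\ref{thm:cusps}.  Real multiplication plays no part.

\paragraph{A form of weight 40.}

Let $(X,\omega)\in\Omega\moduli(2)$.  Since $J^*\omega=-\omega$, the zero of $\omega$ is one of the six fixed
points of $J$.  Choose a coordinate $x$ on the sphere $X/J$ which is infinite at this point, and let
$u_1,\dots,u_5\in\cx$ be the other branch points.  The form $dx/\sqrt{\prod(x-u_i)}$ has the same divisor as
$\omega$, so
\begin{equation}
  \label{eq:kappa}
  \omega^2=\frac{dx^2}{\kappa\prod_i(x-u_i)}
\end{equation}
for some $\kappa\in\cx^*$.  Define
\[
  \Phi(X,\omega)=\kappa^{20}\prod_{i<j}(u_i-u_j)^6.
\]
Replacing $x$ with $sx+r$ multiplies $\kappa$ by $s^{-3}$ and the product by $s^{60}$, so $\Phi$ is well
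defined.  It never vanishes.  Replacing $\omega$ with $s\omega$ multiplies $\kappa$ by $s^{-2}$, so
\begin{equation}
  \label{eq:homogeneous}
  \Phi(X,s\omega)=s^{-40}\,\Phi(X,\omega).
\end{equation}
Now fix $(X,\omega)$, and let $F(z)=\Phi(X_z,\omega_z)$ for $z\in\half$.

\begin{prop}
  \label{prop:modular}
  The function $F$ is holomorphic and nowhere zero on $\half$.  For $g\in\GLplus$, the corresponding function
  for $g\cdot(X,\omega)$ is $(\gamma z+\alpha)^{-40}F(g^*z)$.  In particular, $F$ transforms with weight $40$
  under $\Gamma$.
\end{prop}

\begin{proof}
  The affine map $X\to X_z$ has Beltrami coefficient $\frac{i-z}{i+z}\,\overline\omega/\omega$, which is
  holomorphic in $z$ and descends to $X/J$.  By \cite{ahlforsbers}, we can choose the coordinates on the
  spheres $X_z/J$ so that the $u_i$ are holomorphic in $z$.  A nonzero period $\rho$ of $\omega$ gives the
  nonzero period $\RE\rho+z\IM\rho$ of $\omega_z$.  Dividing the corresponding period of
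  $dx/\sqrt{\prod(x-u_i)}$ by this one gives $\sqrt\kappa$, so $\kappa$ is holomorphic as well.  The
  transformation rule follows from \eqref{eq:cocycle} and \eqref{eq:homogeneous}.
\end{proof}

\paragraph{Behavior at a cusp.}

Suppose now that $(X,\omega)$ is horizontally periodic, with cylinders $C_1,\dots,C_k$ of moduli
$m_1,\dots,m_k$.  The \emph{core} of a cylinder is the closed geodesic halfway between its ends.

\begin{lemma}
  \label{lem:invariant}
  The involution $J$ maps each $C_j$ to itself.
\end{lemma}

\begin{proof}
  The spine is connected because $\omega$ has only one zero.  Thus the complement of the cores is connected,
  and the cores are linearly independent in $H_1(X;\reals)$.  Since $J$ permutes the cores and acts on homology
  by $-1$, it preserves each of them.
\end{proof}

As $J^*\omega=-\omega$, the involution acts on $C_j$ as a half-turn.  It exchanges the two halves of $C_j$ and
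has two fixed points on the core.

\begin{prop}
  \label{prop:order}
  There is a constant $B>0$ such that
  \[
    |F(z)|\sim B\exp\bigl(-6\pi(m_1+\dots+m_k)\IM z\bigr)
  \]
  as $\IM z\to\infty$, uniformly in $\RE z$.
\end{prop}

\begin{proof}
  \emph{The limiting sphere.}  Cut $X$ along the cores, and extend each of the $2k$ half-cylinders to a
  half-infinite cylinder.  The form $\omega$ and the involution $J$ extend to the resulting surface
  $\widetilde U$.  The quotient $U=\widetilde U/J$ is homeomorphic to $X/J$ with $k$ disjoint arcs removed,
  and each of its ends is conformally a punctured disk.  We may therefore identify $U$ with
  $\widehat\cx\setminus\{\xi_1,\dots,\xi_k\}$, using a coordinate $\xi$ which is infinite at the zero of
  $\omega$.

  Since $A_z$ fixes horizontal vectors, $X_z$ has the same spine as $X$.  Its cylinders have the same
  circumferences, and their heights are multiplied by $\IM z$.  So the complement of the cores in $X_z$ is an
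  open subset of $\widetilde U$, compatibly with the forms and the involutions.  Its quotient $U_z$ is an open
  subset of both $X_z/J$ and $U$, and $U_z$ increases to $U$ as $\IM z\to\infty$.

  Normalize the coordinate $x_z$ on $X_z/J$ by requiring that
  \[
    x_z=\xi+O(1/\xi)\quad\text{at }\xi=\infty.
  \]
  By \eqref{eq:kappa}, $1/\kappa$ is then the leading coefficient of $\omega^2/d\xi^2$ at infinity, so $\kappa$
  does not depend on $z$.

  \emph{Convergence of the coordinates.}  We claim that $x_z-\xi\to0$ uniformly on compact subsets of $U$.
  Choose $R$ so that $U_z\supset\{|\xi|\geq R\}$ whenever $\IM z\geq1$.  The function $x_z$ is univalent on
  $U_z$.  If it omits a value $x_0$ on $\{|\xi|>R\}$, then $|x_0|\leq2R$, by Bieberbach's inequality
  $|a_2|\leq2$ for the univalent function
  \[
    \frac{R}{x_z(R/\zeta)-x_0}=\zeta+\frac{x_0}{R}\,\zeta^2+\cdots
  \]
  on the unit disk.  Hence $|x_z-\xi|\leq3R$ on $U_z\cap\{|\xi|\leq R\}$, and the same bound holds on
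  $\{|\xi|\geq R\}$ by the maximum principle.  The functions $x_z-\xi$ thus form a normal family.  Any limit
  as $\IM z\to\infty$ is a bounded holomorphic function on the punctured sphere $U$ which vanishes at
  infinity, so it is zero.  This proves the claim.

  \emph{The branch points.}  Let $\ell_j$ be the circumference of $C_j$.  On the corresponding cylinder of
  $X_z$, put $\zeta=\exp\bigl(\frac{2\pi i}{\ell_j}\int\omega_z\bigr)$, integrating from a point of the bottom
  boundary chosen independently of $z$.  This identifies the cylinder with an annulus $|q_j|<|\zeta|<1$ on
  which $J(\zeta)=q_j/\zeta$, where
  \[
    |q_j|=\exp(-2\pi m_j\IM z).
  \]
  On the lower half of the cylinder, $\zeta$ is the restriction of a local coordinate at $\xi_j$ which does
  not depend on $z$.  Thus $\xi=G(\zeta)$ there, for a fixed univalent function $G$ on the unit disk with
  $G(0)=\xi_j$.

  The function $v=\zeta+q_j/\zeta$ is a coordinate on the quotient of the annulus by $J$, and the two branch
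  points in this quotient are $v=\pm2\sqrt{q_j}$.  The range of $v$ is an ellipse with semi-axes
  $1\pm|q_j|$, so it contains the disk $|v|\leq1/2$ when $\IM z$ is large.  Write $x_z=G_z(v)$.  A point of
  the circle $|v|=1/2$ lifts to a point of the lower half of the cylinder with $\zeta=v+O(q_j)$.  By the claim,
  $G_z\to G$ uniformly on this circle, and hence on the disk which it bounds.  So the two branch points
  $G_z(\pm2\sqrt{q_j})$ both tend to $\xi_j$, and
  \[
    G_z(2\sqrt{q_j})-G_z(-2\sqrt{q_j})\sim4G'(0)\sqrt{q_j},\qquad G'(0)\neq0.
  \]

  The other $5-2k$ finite branch points come from fixed points of $J$ on the spine.  They are distinct points
  of $U$ which do not depend on $z$, and by the claim their $x_z$-coordinates converge to their
  $\xi$-coordinates.  Therefore every difference $u_i-u_j$ has a finite nonzero limit, apart from the $k$
  differences just estimated.  Taking sixth powers, we obtain $|F(z)|\sim B\prod_j|q_j|^3$.
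\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cusps}]
  By Proposition~\ref{prop:modular}, we may compute the order of $F$ at a cusp $p$ after moving $p$ to
  $\infty$.  If $t$ is the width, then $F$ is a holomorphic function of $q=e^{2\pi iz/t}$ on the punctured
  disk, and $|F|\sim B|q|^{3n(p)}$ by Proposition~\ref{prop:order}.  So $F$ is a modular form of weight $40$
  for $\Gamma$, with a zero of order $3n(p)$ at each cusp $p$ and no other zeros.

  The valence formula says that a nonzero modular form of even weight $w$ for a lattice $\Gamma$ has
  $-\frac w2\chi(\half/\Gamma)$ zeros, including those at the cusps \cite[Proposition~2.16]{shimura}.  Thus
  $3\sum_pn(p)=-20\chi(V)$.
\end{proof}

\paragraph{Examples: $W_5$ and $W_8$.}

The only prototype of discriminant $5$ is $(0,1,1,-1)$.  Its twist number is $2$, so $\chi(W_5)=-3/10$.  The
prototypes of discriminant $8$ are $(0,2,1,0)$ and $(0,1,1,-2)$.  Their twist numbers are $3$ and $2$, so
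$\chi(W_8)=-3/4$.  These values agree with Veech's identification of the two curves as the $(2,5,\infty)$ and
$(4,\infty,\infty)$ orbifolds \cite{veech}.

\section{Euler characteristic of $W_D$}
\label{sec:euler}

We now express both sides of Theorem~\ref{thm:main} in terms of the divisor sum
\[
  S(D)=\sum_{\substack{e\equiv D\,(2)\\ e^2<D}}\sigma_1\left(\frac{D-e^2}{4}\right),
  \qquad\text{where}\quad\sigma_m(n)=\sum_{r|n}r^m.
\]
In this section, $D=f^2D_0$ is not a square, $D_0$ is a fundamental discriminant, and $K=\ratls(\sqrt D)$.  We
write $\psi$ for the Kronecker symbol $\left(\frac{D_0}{\cdot}\right)$.

\paragraph{Summing over the cusps.}

Let $\triples_D$ be the set of integer triples $(b,c,e)$ with $b,c>0$ and $D=e^2+4bc$.  Then
$\sum_{\triples_D}(b+c)=2S(D)$.  The involution
\[
  \iota(b,c,e)=(c,b,-e)
\]
of $\triples_D$ preserves $b+c$ and changes the sign of $b-c-e$.  If $b-c-e=0$, then $D=(b+c)^2$, so this does
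not happen when $D$ is not a square.

\begin{prop}
  \label{prop:sumW}
  We have
  \[
    \sum_{s|f}\chi(W_{s^2D_0})=-\frac{3}{20}\,S(D).
  \]
\end{prop}

\begin{proof}
  Consider all quadruples satisfying \eqref{eq:prototype}, with no condition on $\gcd(a,b,c,e)$.  Dividing by
  this common divisor identifies them with the prototypes of the discriminants $s^2D_0$ for $s|f$, and it does
  not change $(b+c)/\gcd(b,c)$.  Each triple $(b,c,e)$ with $c+e<b$ occurs with $\gcd(b,c)$ values of $a$.  By
  Theorem~\ref{thm:mcmullen} and Lemma~\ref{lem:twist}, the twist numbers of all the cusps of these curves add
  up to
  \[
    \sum_{\substack{(b,c,e)\in\triples_D\\ c+e<b}}(b+c)=\frac12\sum_{(b,c,e)\in\triples_D}(b+c)=S(D),
  \]
  where the first equality comes from $\iota$.  Now apply Theorem~\ref{thm:cusps}.
\end{proof}

\paragraph{Euler characteristic of $X_D$.}

We use two classical formulas involving the Dedekind zeta function of $K$.

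\begin{theorem}[Siegel, Cohen]
  \label{thm:siegel}
  We have
  \begin{gather}
    \chi(\half\times\half/\SL_2\ord_{D_0})=2\zeta_K(-1),\quad\text{and}\label{eq:siegel}\\
    S(f^2D_0)=60\,\zeta_K(-1)\sum_{r|f}\mu(r)\psi(r)\,r\,\sigma_3(f/r).\label{eq:cohen}
  \end{gather}
\end{theorem}

\begin{remark}
  Equation \eqref{eq:siegel} is from \cite{siegel36}; see also \cite[\S IV.1]{vandergeer}.  Equation
  \eqref{eq:cohen} is proved in \cite{siegel69} for $f=1$ and in \cite{cohen} for all $f$.  In Cohen's notation
  it reads $S(D)=-5H(2,D)$.
\end{remark}

\begin{lemma}
  \label{lem:index}
  We have
  \[
    \chi(X_D)=2\zeta_K(-1)\,f^3\sum_{r|f}\frac{\mu(r)\psi(r)}{r^2}.
  \]
\end{lemma}

\begin{proof}
  The group $\SL(\ord_D\oplus\ord_D^\vee)$ is conjugate to $\SL_2\ord_D$ by the diagonal matrix with entries
  $1$ and $\sqrt D$.  This matrix acts on $\half\times\half$ by an isometry, which is antiholomorphic in one
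  factor, so the two quotients have the same Euler characteristic.

  The reduction map $\SL_2\ord_{D_0}\to\SL_2(\ord_{D_0}/f)$ is onto, because $\SL_2$ of a finite commutative
  ring is generated by elementary matrices.  Since $\ord_D=\zed+f\ord_{D_0}$, the group $\SL_2\ord_D$ is the
  inverse image of $\SL_2(\zed/f)$.  Its index is therefore
  \[
    \frac{|\SL_2(\ord_{D_0}/f)|}{|\SL_2(\zed/f)|}
    =\frac{f^6\prod_{\mathfrak p|f}(1-|\ord_{D_0}/\mathfrak p|^{-2})}{f^3\prod_{p|f}(1-p^{-2})}
    =f^3\prod_{p|f}\left(1-\frac{\psi(p)}{p^2}\right),
  \]
  where $\mathfrak p$ and $p$ run over primes of $\ord_{D_0}$ and $\zed$.  Both groups act with kernel
  $\pm I$, so the lemma follows from \eqref{eq:siegel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Summing Lemma~\ref{lem:index} over the divisors of $f$ and applying \eqref{eq:cohen} gives
  \[
    \sum_{s|f}\chi(X_{s^2D_0})=2\zeta_K(-1)\sum_{r|f}\mu(r)\psi(r)\,r\,\sigma_3(f/r)=\frac1{30}\,S(D).
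  \]
  By Proposition~\ref{prop:sumW},
  \[
    \sum_{s|f}\chi(W_{s^2D_0})=-\frac92\sum_{s|f}\chi(X_{s^2D_0})
  \]
  for every $f$.  The theorem follows by induction on $f$.
\end{proof}

\section{Euler characteristic of $W_D^\epsilon$}
\label{sec:components}

To separate the two components, we repeat the sum over the cusps with signs.  In this section,
$D\equiv1\pmod8$ and $D>9$.  We write $D=f^2D_0$ as before, taking $D_0=1$ if $D$ is a square.

\begin{theorem}[{\cite[Theorem~5.3]{mcmullenspin}}]
  \label{thm:spin}
  The cusp with prototype $(a,b,c,e)$ lies on $W_D^\epsilon$, where
  \[
    \epsilon\equiv\frac{e-f}{2}+(c+1)(a+b+ab)\pmod2.
  \]
\end{theorem}

For any $(b,c,e)\in\triples_D$, define
\[
  \nu(b,c,e)=\frac{b+c}{\gcd(b,c)}\sum_a(-1)^\epsilon,
\]
where $\epsilon$ is given by the formula above, and the sum is over those $0\leq a<\gcd(b,c)$ which are prime
to $h=\gcd(b,c,e)$.  Below, $\phi$ is Euler's function.

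\begin{lemma}
  \label{lem:signs}
  We have
  \[
    \nu(b,c,e)=
    \begin{cases}
      (-1)^{b+(e-f)/2}\,(b+c)\,\phi(h)/h,&\text{if $b+c$ is odd;}\\
      0,&\text{if $b+c$ is even.}
    \end{cases}
  \]
  Consequently $\nu\circ\iota=\nu$ and $\sum_{\triples_D}\nu=0$.
\end{lemma}

\begin{proof}
  Since $D\equiv1\pmod8$, the integers $e$ and $h$ are odd and $bc$ is even.  If $b$ and $c$ are both even,
  then $\epsilon\equiv(e-f)/2+a$.  In this case $2h$ divides $\gcd(b,c)$, so exactly half of the allowed values
  of $a$ are even, and $\nu=0$.  Otherwise exactly one of $b$ and $c$ is even, and $\epsilon\equiv(e-f)/2+b$
  for each of the $\gcd(b,c)\,\phi(h)/h$ allowed values of $a$.

  The resulting formula changes sign under $e\mapsto-e$, and also under exchanging $b$ and $c$.  This gives
  the last two statements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
  When $D$ is not a square, Theorem~\ref{thm:cusps} and Lemma~\ref{lem:signs} give
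  \[
    \chi(W_D^0)-\chi(W_D^1)=-\frac3{20}\sum_{c+e<b}\nu(b,c,e)=-\frac3{40}\sum_{\triples_D}\nu=0.\qedhere
  \]
\end{proof}

\section{Square discriminants}
\label{sec:square}

When $D=d^2$, two things change.  There are one-cylinder cusps, and $\triples_D$ contains $d-1$ triples with
$c+e=b$, namely $(b,c,b-c)$ with $b+c=d$.  Cohen's formula \cite{cohen} also acquires extra terms.  Since
$\sum_{r|d}\mu(r)\,r\,\sigma_3(d/r)=\sum_{r|d}rN(r)$, it can be written as
\begin{equation}
  \label{eq:cohensquare}
  S(d^2)=\frac5{12}\sum_{r|d}rN(r)-\frac{d^2}2+\frac1{12}.
\end{equation}

\paragraph{One-cylinder cusps.}

We need two further facts from McMullen's work.  A form in $\Omega\moduli(2)$ lies in $\Omega W_{d^2}$ if and
only if its periods form a lattice $\Lambda$ and $\Area(X,\omega)=d\Area(\cx/\Lambda)$
\cite[Theorem~4.10]{mcmullenabel}.  For odd $d\geq5$, such a form lies over $W^0_{d^2}$ or $W^1_{d^2}$
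according as one or three Weierstrass points have the same image in $\cx/\Lambda$ as the zero of $\omega$
\cite[\S6]{mcmullenspin}.

A one-cylinder form has three horizontal saddle connections, which appear in opposite cyclic orders on the two
ends of the cylinder.  If the form lies in $\Omega W_{d^2}$, we can apply an upper-triangular matrix to make it
a rectangle of height one whose saddle connections have integer lengths with
\begin{equation}
  \label{eq:lengths}
  l_1+l_2+l_3=d,\qquad\gcd(l_1,l_2,l_3)=1.
\end{equation}
Thus the one-cylinder cusps correspond to the positive solutions of \eqref{eq:lengths} up to cyclic
permutation.  An affine shear permutes the saddle connections cyclically and preserves their lengths.  So the
twist number is $1$, except for the triple $(1,1,1)$, where it is $1/3$.  In all cases, each ordered solution
of \eqref{eq:lengths} contributes $1/3$ to $\sum n(p)$.

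The Weierstrass points other than the zero are two points of the core and the midpoints of the three saddle
connections.  For odd $d\geq5$, it follows that the cusp lies on $W^0_{d^2}$ exactly when all of the $l_i$ are
odd.

\begin{proof}[Proof of Theorem~\ref{thm:square}]
  Let $T(d)$ be the sum of the twist numbers of the cusps of $W_{d^2}$, with $T(1)=T(2)=0$.  We argue as in
  Proposition~\ref{prop:sumW}, removing the triples with $c+e=b$ and adding the one-cylinder cusps.  By
  \eqref{eq:cohensquare},
  \[
    \sum_{r|d}T(r)=S(d^2)-\frac{d(d-1)}2+\frac13\binom{d-1}2=\frac5{12}\sum_{r|d}rN(r)-\frac56d^2+\frac5{12}.
  \]
  Since $d^2=\sum_{r|d}N(r)$, M\"obius inversion gives $T(d)=\frac5{12}(d-2)N(d)$ for $d>1$.  The first formula
  now follows from Theorem~\ref{thm:cusps}.

  Now let $d\geq5$ be odd, and count each cusp of $W^\epsilon_{d^2}$ with weight $(-1)^\epsilon n(p)$.  If
  $c+e=b$, then $b+(e-d)/2=b-c$ is odd and $h=\gcd(b,d)$.  By Lemma~\ref{lem:signs}, the two-cylinder cusps
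  contribute
  \[
    -\frac12\sum_{c+e=b}\nu=\frac d2\sum_{b=1}^{d-1}\sum_{r|\gcd(b,d)}\frac{\mu(r)}r=\frac{N(d)-\phi(d)}2.
  \]
  For odd $r$, there are $\binom{r-1}2$ positive solutions of $l_1+l_2+l_3=r$, and $(r^2-1)/8$ of them have all
  $l_i$ odd.  Their signed count is $-(r^2-6r+5)/4$.  By M\"obius inversion, the one-cylinder cusps contribute
  $\phi(d)/2-N(d)/12$.

  The total is $\frac5{12}N(d)$, so $\chi(W^0_{d^2})-\chi(W^1_{d^2})=-N(d)/16$ by Theorem~\ref{thm:cusps}.
  Together with the first formula, this gives the other two.
\end{proof}

\begin{thebibliography}{EMS03}

\bibitem[AB60]{ahlforsbers}
L.~Ahlfors and L.~Bers.
Riemann's mapping theorem for variable metrics.
\emph{Ann. of Math.} 72 (1960), 385--404.

\bibitem[Bai07]{bainbridge}
M.~Bainbridge.
Euler characteristics of Teichm\"uller curves in genus two.
\emph{Geom. Topol.} 11 (2007), 1887--2073.

\bibitem[CH88]{cornalbaharris}
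M.~Cornalba and J.~Harris.
Divisor classes associated to families of stable varieties, with applications to the moduli space of curves.
\emph{Ann. Sci. \'Ecole Norm. Sup.} 21 (1988), 455--475.

\bibitem[CM12]{chenmoeller}
D.~Chen and M.~M\"oller.
Nonvarying sums of Lyapunov exponents of Abelian differentials in low genus.
\emph{Geom. Topol.} 16 (2012), 2427--2479.

\bibitem[Coh75]{cohen}
H.~Cohen.
Sums involving the values at negative integers of $L$-functions of quadratic characters.
\emph{Math. Ann.} 217 (1975), 271--285.

\bibitem[EKZ14]{ekz}
A.~Eskin, M.~Kontsevich, and A.~Zorich.
Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichm\"uller geodesic flow.
\emph{Publ. Math. IH\'ES} 120 (2014), 207--333.

\bibitem[EMS03]{ems}
A.~Eskin, H.~Masur, and M.~Schmoll.
Billiards in rectangles with barriers.
\emph{Duke Math. J.} 118 (2003), 427--463.

\bibitem[HL06]{hubertlelievre}
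P.~Hubert and S.~Leli\`evre.
Prime arithmetic Teichm\"uller discs in $\mathcal H(2)$.
\emph{Israel J. Math.} 151 (2006), 281--321.

\bibitem[Lee26]{lee}
M.~Lee.
Algebraically primitive Teichm\"uller curves in $\Omega\mathcal M_g(2g-2)^{\mathrm{hyp}}$.
Preprint, 2026, arXiv:2609.26903.

\bibitem[LR06]{lelievreroyer}
S.~Leli\`evre and E.~Royer.
Orbitwise countings in $\mathcal H(2)$ and quasimodular forms.
\emph{Int. Math. Res. Not.} (2006), Art. ID 42151.

\bibitem[McM03]{mcmullenbild}
C.~T. McMullen.
Billiards and Teichm\"uller curves on Hilbert modular surfaces.
\emph{J. Amer. Math. Soc.} 16 (2003), 857--885.

\bibitem[McM05]{mcmullenspin}
C.~T. McMullen.
Teichm\"uller curves in genus two: discriminant and spin.
\emph{Math. Ann.} 333 (2005), 87--130.

\bibitem[McM07]{mcmullenabel}
C.~T. McMullen.
Dynamics of $\SL_2(\reals)$ over moduli space in genus two.
\emph{Ann. of Math.} 165 (2007), 397--456.

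\bibitem[M\"ol14]{moeller}
M.~M\"oller.
Prym covers, theta functions and Kobayashi curves in Hilbert modular surfaces.
\emph{Amer. J. Math.} 136 (2014), 995--1021.

\bibitem[MZ16]{mz}
M.~M\"oller and D.~Zagier.
Modular embeddings of Teichm\"uller curves, derivatives of modular forms, and generalized Picard--Fuchs
equations.
\emph{Compos. Math.} 152 (2016), 2269--2349.

\bibitem[Shi71]{shimura}
G.~Shimura.
\emph{Introduction to the Arithmetic Theory of Automorphic Functions.}
Princeton University Press, 1971.

\bibitem[Sie36]{siegel36}
C.~L. Siegel.
The volume of the fundamental domain for some infinite groups.
\emph{Trans. Amer. Math. Soc.} 39 (1936), 209--218.

\bibitem[Sie69]{siegel69}
C.~L. Siegel.
Berechnung von Zetafunktionen an ganzzahligen Stellen.
\emph{Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II} (1969), 87--102.

\bibitem[vdG88]{vandergeer}
G.~van der Geer.
\emph{Hilbert Modular Surfaces.}
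Springer, 1988.

\bibitem[Vee89]{veech}
W.~A. Veech.
Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards.
\emph{Invent. Math.} 97 (1989), 553--583.

\end{thebibliography}

\end{document}
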